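# The maximum independent domination ratio of regular graphs of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_k$ be the supremum of $i(G)/|V(G)|$ over connected $k$-regular graphs $G\ne K_{k,k}$, where $i(G)$ is the independent domination number. Cho, Choi and Park proved $c_k\le\frac{k-1}{2k-1}$ and left open whether this is tight for $k\ge5$. We determine $c_k$ exactly for all sufficiently large $k$. In particular, $c_k=\frac12-\frac{1+\sqrt2}{2k}+O(k^{-2})$. We also improve their bound for every $k\ge5$.

## 1. Introduction

Graphs are finite and simple. The independent domination number $i(G)$ is the smallest size of a maximal independent set of $G$.

**Previous results.** Rosenfeld [11] showed that $c_k\le 1/2$. Lam, Shiu and Sun [10] proved $c_3=2/5$. Brešar, Dravec and Henning [2] recently obtained the bound $3/8$ for connected cubic graphs on more than ten vertices. For general $k$, the best upper bound I know of is that of Cho, Choi and Park [4]:
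$$c_k\le\frac{k-1}{2k-1}=\frac12-\frac1{4k}+O(k^{-2})\qquad(k\ge3).$$
It is still the bound used in the 2026 paper [3]. It is tight for $k=3$ and, by an example from [8], for $k=4$. Tightness for $k\ge5$ was left open in [4].

Goddard and Henning [7] asked whether $c_k\to1/2$. As I recall, Blumenthal [1] answered this affirmatively. I have not been able to compare his examples with those of Section 2, and I claim no novelty for the limit itself.

**New results.** For integers $1\le t\le k$, put
$$\rho_k(t)=\frac{k\,\bigl(1+t(k-t)\bigr)}{(k+1-t)\bigl(k+(2k-1)t\bigr)}.$$

**Theorem 1.** *There is $k_0$ such that for every $k\ge k_0$,*
$$c_k=\max_{1\le t\le k}\rho_k(t),$$
*and infinitely many connected $k$-regular graphs attain this value. In particular,*
$$c_k=\frac12-\frac{1+\sqrt2}{2k}+O(k^{-2}).$$

The constant $k_0$ is computable but very large. The second theorem is not claimed to be sharp, but it covers every degree left open in [4].

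**Theorem 2.** *For every $k\ge5$,*
$$c_k\le\frac{3k^2-5k+4}{6k^2-6k+4}<\frac{k-1}{2k-1}.$$

Theorem 1 is proved in Sections 2–4. Theorem 2 is proved independently in Section 5. We use König's theorem and Harris's inequality [9], which says that increasing events in independent random variables are positively correlated.

**Notation.** We write $|H|$ and $e(H)$ for the numbers of vertices and edges of $H$. The set of vertices with a neighbour in $T$ is $N(T)$. Let $\varphi(T)$ be the number of edges with both ends in $N(T)$. In a graph of maximum degree at most $k$, put $\operatorname{def}(Y)=\sum_{v\in Y}(k-\deg v)$.

Let $G$ be $k$-regular on $n$ vertices and let $T$ be independent. A maximal independent set $I\supseteq T$ avoids $N(T)$, so $kn/2\ge k|I|+\varphi(T)$. Hence
$$i(G)\le \frac n2-\frac{\varphi(T)}k.\tag{1}$$

A direct calculation gives $\rho_k(t)=\frac12-\mu_k(t)/k$, where
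$$\mu_k(t)=\frac{\binom{k-t}2+t(k-1)}{(k+1-t)\bigl(1+(2-1/k)t\bigr)}.$$
Put
$$\mu=\min_t\mu_k(t),\qquad \lambda=(2-1/k)\mu .$$
Uniformly in $\alpha=t/k$, we have
$$\frac1{\mu_k(t)}=\frac{4\alpha(1-\alpha)}{1+\alpha^2}+O(1/k).$$
The main term has its unique maximum $2(\sqrt2-1)$ at $\alpha=\sqrt2-1$. Thus $\mu=\frac{1+\sqrt2}2+O(1/k)$, and an optimal $t$ equals $(\sqrt2-1+o(1))k$. For large $k$ we have $\mu<5/4$ and $\lambda<5/2$.

## 2. The construction

We start from cliques with pendant vertices, which are extremal for the bounded-degree problem [4, 5].

**Proposition 3.** *If $1\le t\le k$ and $t(t-1)\ge k$, then infinitely many connected $k$-regular graphs $G$ satisfy $i(G)\ge\rho_k(t)|G|$.*

*Proof.* Let $q=k+1-t$, let $r$ be a positive multiple of $k$, and let $m=rqt/k$. Since $k\le qt\le k(t-1)$, we have $r\le m\le r(t-1)$.

Take $r$ copies of $K_q$ and attach $t$ leaves to each vertex. Split the leaves of each clique into $t$ *rows*, each containing one leaf at every vertex of that clique. Choose $m$ rows, at least one and at most $t-1$ from each clique.

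Distribute the other leaves so as to enlarge the chosen rows to disjoint $k$-sets $B_1,\dots,B_m$. The *home* of $B_j$ is the clique of its chosen row. Every clique has an unchosen row. So, ordering the cliques cyclically, we can arrange that each clique is the home of a set containing a leaf of the next clique.

Finally, join each $B_j$ completely to a new set $A_j$ of $k-1$ vertices. The resulting graph $G$ is connected and $k$-regular, and $|G|=rq(1+(2-1/k)t)$.

Let $I$ be a maximal independent set, and suppose that it misses $r_0$ of the cliques. Call a leaf *free* if its clique neighbour is not in $I$. There are $rqt-(r-r_0)t$ free leaves.

For each $j$, the set $I$ contains either all of $A_j$ or all free leaves of $B_j$. So $|I\cap(A_j\cup B_j)|$ is at least the number of free leaves in $B_j$, except that it may be one less when all $k$ leaves are free. In that case $I$ misses the home of $B_j$, so there are at most $r_0(t-1)$ exceptions. Therefore
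$$|I|\ge(r-r_0)+rqt-(r-r_0)t-r_0(t-1)=r\bigl(1+t(k-t)\bigr)=\rho_k(t)|G|.\qquad\square$$

For large $k$, the proposition applies to an optimal $t$.

## 3. Graphs without large complete bipartite subgraphs

**Lemma 4.** *For each $0<\eta\le1/8$ there is an integer $L$ such that the following holds for all $k\ge10L$. If $H$ has maximum degree at most $k$ and no subgraph $K_{k-L,k-L}$, then $H$ has a random independent set $T_0$ with*
$$\Pr(v\in T_0)\le\eta/k\ \text{ for all }v,\qquad \mathbb E\,\varphi(T_0)\ge4|H|-\eta\operatorname{def}(V(H)).$$

*Proof.* Put $\theta=\eta/2$, $s=\lceil6400/\theta^2\rceil$ and $L=2s$. We may assume $\operatorname{def}(V(H))<4|H|/\eta$, since otherwise $T_0=\emptyset$ works. Then $e(H)\ge k|H|/3$, and at most $|H|/12$ vertices have degree below $k-s$. So at least $k|H|/4$ edges have both ends of degree at least $k-s$. Call these edges *typical*.

For a typical edge $uv$, define a bipartite graph $F_{uv}$ on disjoint copies of $N(u)$ and $N(v)$. Join $a\in N(u)$ to $b\in N(v)$ when $ab\notin E(H)$, including when $a=b$. Deleting a vertex cover of $F_{uv}$ of size at most $s$ would leave a $K_{k-L,k-L}$ in $H$. By König's theorem, $F_{uv}$ therefore has a matching $M_{uv}$ of size $s$.

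We create *seeds*, which fire independently.

- For each vertex $a$, a vertex seed $\{a\}$ fires with probability $\theta/k$.
- For each typical $uv$ and each $(a,b)\in M_{uv}$, a pair seed $\{a,b\}$ fires with probability $\theta/k^3$.

A vertex $a$ lies in at most $k^2$ pair seeds, since each walk $auv$ accounts for at most one. So the seeds containing $a$ have total probability at most $\eta/k$. Let $Y$ be the union of the fired seeds, and let $T_0$ be the set of isolated vertices of $H[Y]$.

An independent set $P=\{a,b\}$, possibly with $a=b$, *catches* an edge if the edge can be written as $xy$ with $x\in N(a)$ and $y\in N(b)$. In that case $K=N(x)\cup N(y)\cup N(P)$ contains $P$ and has at most $4k$ vertices.

Let $m(P)$ be the number of pair seeds equal to $P$. Consider the event that the fired seeds meeting $K$ are either exactly the vertex seeds of $P$, or exactly one pair seed equal to $P$. Since $4\eta\le1/2$, its probability is at least
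$$\frac{\theta^2}{2k^2}+\frac{m(P)\,\theta}{2k^3}.\tag{2}$$
On this event, $P\subseteq T_0$ and $Y\cap(N(x)\cup N(y))=P$. For a fixed edge $xy$, these events are thus disjoint for distinct $P$. Hence $\mathbb E\varphi(T_0)$ is at least the sum of (2) over all pairs $(P,xy)$ such that $P$ catches $xy$.

We show that each typical edge $uv$ accounts for its own portion of this sum, of size at least $\theta^2s/(400k)$.

If $e(F_{uv})\ge ks/100$, then at least $ks/200$ sets catch $uv$, and the corresponding first terms in (2) suffice.

Otherwise at most $s/5$ vertices of $F_{uv}$ have degree at least $k/10$. So at least $s/2$ pairs $(a,b)\in M_{uv}$ contain no such vertex. For each of these pairs, both $N(a)\cap N(v)$ and $N(b)\cap N(u)$ have size at least $0.8k$. Hence $\{a,b\}$ catches at least $\frac12(0.64k^2-ks/100)\ge k^2/4$ edges. The pair seeds of $uv$ then contribute at least $\theta s/(16k)$ to the second terms in (2).

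Summing over the typical edges gives $\mathbb E\varphi(T_0)\ge\theta^2s|H|/1600\ge4|H|$. $\square$

## 4. The upper bound in Theorem 1

Fix
$$\delta=1/200,\qquad\kappa=\delta^2/400,\qquad\eta=\kappa/12 .$$
Take $L$ from Lemma 4 and put $M=10(L+1)$. Let $k$ be sufficiently large. All implied constants below are absolute.

Let $G\ne K_{k,k}$ be connected and $k$-regular on $n$ vertices. By (1), it suffices to find an independent set $T$ with $\varphi(T)\ge\mu n$. We construct a random $T$ that meets this target up to a small loss, and we recover the loss in Section 4.5.

### 4.1 Blocks

Consider complete bipartite subgraphs, not necessarily induced, whose two sides each have at least $k-L$ vertices. Choose a vertex-disjoint family of them covering as many vertices as possible, and call its members *blocks*. Let $Z$ be the set of uncovered vertices. By maximality, $G[Z]$ contains no $K_{k-L,k-L}$, and no vertex of $Z$ is adjacent to a whole side of a block.

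An edge at a block vertex is *outer* if it is not an edge of that block. Each block vertex has at most $L$ outer edges. A block is *tight* if it is $K_{k-1,k}$, and *loose* otherwise. No block is $K_{k,k}$.

In a tight block, each vertex of the large side has exactly one outer edge, and the small side has none. In a loose block, either every vertex has an outer edge, or one side has $k$ vertices with at least two outer edges each.

Let $D_0$ be the set of block vertices having an outer edge to a block vertex. Let $D$ consist of $D_0$ together with every side that contains at least $\sqrt k$ vertices of $D_0$. Then $|D|\le\sqrt k\,|D_0|$. Block vertices outside $D$ are *clean*.

For $z\in Z$, let $a(z)$ and $b(z)$ be its numbers of clean neighbours in tight and loose blocks, respectively. Counting outer edges gives
$$n\le|Z|+\sum_{z\in Z}\bigl((2-1/k)a(z)+b(z)\bigr)+O(|D|).\tag{3}$$

Put
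$$X=\{z\in Z:\ \delta k\le a(z)+b(z)\le(1-\delta)k\},\qquad W=Z\setminus X.$$
For $x\in X$, let $r(x)=|N(x)\cap(W\cup D)|$. Define
$$\Lambda=\sum_{x\in X}\bigl(b(x)+r(x)\bigr)+\sum_{w\in W}\bigl(a(w)+b(w)\bigr)+L|D|.$$
At most $\Lambda$ edges leave $W$.

### 4.2 The random independent set

Each of the following steps uses fresh randomness. Step 3 is a thinned version of the familiar random-order proof of the Caro–Wei bound.

1. Choose the large side of each tight block, and independently a uniformly random side of each loose block. Let $U$ be the union of the chosen sides. For $z\in Z$, let $t(z)$ be its number of clean neighbours in $U$, so that $\mathbb E\,t(z)=a(z)+b(z)/2$. Call $z$ *active* if $t(z)\ge1$, and let $h(z)$ be its number of active neighbours.
2. Choose $T_0\subseteq W$ by applying Lemma 4 to $G[W]$.
3. Give the active vertices independent uniform labels in $[0,1]$. If the label of $z$ is smaller than those of all its active neighbours, put $z$ into $S_1$ with probability $\min\{1,M(h(z)+1)/k\}$, using an independent coin. Let $S=S_1\setminus N(T_0)$ and $R=S\cup T_0$.
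4. Start with the independent set $R$. Scan $U$ in a uniformly random order, adding each vertex that keeps the set independent. Call the result $T$.

A clean vertex of $U$ lies in $T$ exactly when it has no neighbour in $R$.

Write $\Pr_U$ for probability conditional on Step 1. For active $z$,
$$\sigma(z):=\Pr\nolimits_U(z\in S)\ge\min\Bigl\{\frac1{h(z)+1},\frac Mk\Bigr\}\Bigl(1-\frac{\eta\,|N(z)\cap W|}k\Bigr).\tag{4}$$
Also $\Pr_U(z\in S_1)\le M/k$. More generally, for distinct $z_1,\dots,z_j\in Z$ with $j\le4$,
$$\Pr\nolimits_U(z_1,\dots,z_{j-1}\in S_1,\ z_j\in S_1\cup T_0)=O(k^{-j}).\tag{5}$$

To prove (5), note that $T_0$ is independent of $S_1$. So it suffices to bound the probability that $j$ pairwise nonadjacent active vertices all lie in $S_1$. Condition on their labels $\xi_1,\dots,\xi_j$. An active neighbour $y$ has a large enough label with probability
$$1-\max_{i:z_i\sim y}\xi_i\le\prod_{i:z_i\sim y}(1-\xi_i)^{1/j}.$$
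Multiplying over $y$ and integrating gives at most $\prod_i j/(h(z_i)+1)$. Including the coins gives at most $(jM/k)^j$.

### 4.3 Counting edges inside $N(T)$

Every edge of a block has exactly one end in $U$. We count three disjoint kinds of edges.

**(a) Block edges whose end in $U$ lies in $D_0$.** Let $u\in D_0$ have an outer edge to a block vertex $v$. Pick $u'$ in the side of $u$, neither equal nor adjacent to $v$. With probability at least $1/4$, all of $u,u',v$ lie in $U$. Given this, with probability $1-O(1/k)$ neither $u'$ nor $v$ has a neighbour in $R$. With probability $\Omega(1)$, both also precede all their neighbours in the scan of $U$.

Then $u',v\in T$, so all block edges at $u$ lie inside $N(T)$. Edges of this kind therefore contribute $\Omega(k|D_0|)=\Omega(\sqrt k\,|D|)$ to $\mathbb E\varphi(T)$.

**(b) Block edges whose end in $U$ is clean.** Let $u\in U$ be a clean neighbour of $z\in Z$, and let $B$ be the side containing $u$. Suppose that
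$$z\in S,\qquad N(u)\cap R=\{z\},\qquad T\cap B\ne\emptyset .$$
Then all block edges at $u$ lie inside $N(T)$, and we credit them to $z$. Let $g(z,u)$ be the expected credit, conditional on $U$.

If $B$ contains a clean non-neighbour $u'$ of $z$, it suffices that $z\in S$ and that no other neighbour of $u$ or $u'$ lies in $R$. By (5),
$$g(z,u)\ge(k-L)\bigl(\sigma(z)-O(k^{-2})\bigr)\ge(k-1)\sigma(z)-O(1/k).\tag{6}$$

Otherwise $z$ is adjacent to all clean vertices of $B$. As $B\not\subseteq D$, there are at least $k-L-\sqrt k$ of them. So $z\in W$ and $h(z)\le L+\sqrt k$, whence $\sigma(z)\ge(1-\eta)M/k$. Take any $u'\in B\setminus N(z)$. It precedes its neighbours in the scan with probability at least $1/(L+1)$. Thus, in this case,
$$g(z,u)\ge\frac{k-L}{L+1}\bigl(\sigma(z)-O(k^{-2})\bigr)\ge9.\tag{7}$$

**(c) Edges inside $Z$.** Set aside half of the contribution of every edge inside $W$. By Lemma 4, this amounts to at least $2|W|-\eta\Lambda$.

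For active $z$, put $\pi(z)=\Pr_U(z\notin N(T))$. Considering one clean neighbour of $z$ in $U$ shows that $\pi(z)=O(1/k)$. If $z\in X$ and $a(z)\ge1$, then a clean neighbour in a tight block lies in $T$ unless $z\in S$. In that case $\pi(z)\le1/(h(z)+1)$.

An edge $zz'$ between active vertices lies inside $N(T)$ with conditional probability at least $1-\pi(z)-\pi(z')$. Credit its end $z$ with $\omega-\pi(z)$, where
$$\omega=\begin{cases}1/4&\text{if }z\in W,\\ 1/2&\text{if }z,z'\in X,\\ 3/4&\text{if }z\in X,\ z'\in W,\end{cases}$$
and credit $z'$ by the same rule. These credits do not exceed the part of the contribution that was not set aside.

Let $f(z)$ be the total credit of $z$ from (b) and (c), with $f(z)=0$ for inactive $z$. It is a function of $U$. We have shown that
$$\mathbb E\varphi(T)\ge\Omega(\sqrt k\,|D|)+2|W|-\eta\Lambda+\sum_{z\in Z}\mathbb Ef(z).\tag{8}$$

### 4.4 Estimating the credits

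**Vertices of $W$.** We claim that $f(w)\ge4t(w)$ for every $w\in W$. Assume that $w$ is active, and note that all its credits are nonnegative.

If $h(w)+1\le k/10$, then (4), (6) and (7) give $g(w,u)\ge9$ for each $u$. Otherwise $a(w)+b(w)\le k-h(w)<(1-\delta)k$. The definition of $W$ then forces $t(w)<\delta k$, and the credit from (c) is at least $k/50\ge4t(w)$. This proves the claim. Consequently,
$$\mathbb Ef(w)\ge\lambda a(w)+\mu b(w)+\tfrac12\bigl(a(w)+b(w)\bigr).\tag{9}$$

**Vertices of $X$.** For a tight block with large side $B$, define its *loss*
$$\ell(B)=\sum_{xu}\bigl((k-1)\sigma(x)-g(x,u)\bigr)=(k-1)\sum_{xu}\Pr\nolimits_U(x\in S,\ T\cap B=\emptyset).$$
Both sums run over edges with $x\in X$ and $u\in B$ clean. Since (6) always applies to vertices of $X$,
$$\ell(B)=O(1)\qquad\text{and}\qquad\ell(B)\le k^2\Pr\nolimits_U(T\cap B=\emptyset).\tag{10}$$

Put
$$F(t,h)=\frac h2-\frac h{h+1}+(k-1)\,t\,\min\Bigl\{\frac1{h+1},\frac{10}k\Bigr\},$$
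and let $h_W(x)$ be the number of active neighbours of $x$ in $W$. From (4), (6) and (c) we obtain
$$\sum_{x\in X}f(x)\ge\sum_{x\in X\text{ active}}\Bigl(F(t(x),h(x))+\frac{h_W(x)}4\Bigr)-10\eta\Lambda-O(\Lambda/k)-\sum_B\ell(B).\tag{11}$$
The error terms arise as follows.

- After replacing $M$ by $10$ in (4), the last factor of (4) costs $x$ at most $10\eta r(x)$.
- The errors in (6) for loose blocks cost $x$ a total of $O(b(x)/k)$.
- If $a(x)=0$, we only know that $h(x)\pi(x)=O(1)$. But then $b(x)\ge\delta k$, so this is also $O(b(x)/k)$.

**Claim A.** *For integers $t\ge1$ and $h\ge0$ with $t+h\le k$,*
$$F(t,h)-\mu-\lambda t\ge\frac{(t+h)(k-t-h)}{25k}.$$

*Proof.* If $h+1<k/10$, the left side is at least $h/2-1+9t-\mu-\lambda t\ge(t+h)/2$.

Otherwise, fix $h$ and view the left side as an affine function of $t\in[0,k-h]$. At $t=k-h$ we have $F=\bigl(\binom h2+t(k-1)\bigr)/(h+1)$, so the function is nonnegative by the definition of $\mu$. At $t=0$ it is at least $k/20-3\ge k/25$. Hence it is at least $(k-h-t)/25$ throughout. $\square$

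Call a vertex *good* if it is a clean vertex of $U$ or an active vertex of $X$. Let $\Pi$ count the triples $(v,x,v')$ in which $x\in X$ is active, $v$ is a neighbour of $x$ that is not good, and $v'$ is a good neighbour of $x$. The number of triples with middle vertex $x$ is
$$(t+h-h_W)(k-t-h+h_W)\le(t+h)(k-t-h)+kh_W,$$
where $t,h,h_W$ are evaluated at $x$. By Claim A, the first sum on the right of (11) is at least
$$\sum_{x\in X\text{ active}}\bigl(\mu+\lambda t(x)\bigr)+\frac{\Pi}{25k}.\tag{12}$$

**Claim B.** $\displaystyle\mathbb E\,\Pi\ge\frac{\delta^2k}{16}\sum_{x\in X}\bigl(b(x)+r(x)\bigr).$

*Proof.* Vertices of $W\cup D$ are never good, so
$$\mathbb E\Pi\ge\sum_x r(x)\,\mathbb Et(x)\ge\frac{\delta k}2\sum_x r(x).$$

Next consider paths $u'xyu$ in which $x,y\in X$, the vertex $u'$ is clean and in a loose block, and $u$ is clean and not in the side of $u'$. A vertex $x\in X$ has at least $\delta k-r(x)$ neighbours in $X$, and a side has at most $Lk$ outer edges. So the number of these paths is at least
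$$k\sum_x b(x)\bigl(\delta^2k-\delta r(x)-L\bigr).$$

For each path, with probability at least $1/4$ we have $u'\notin U$ and $u\in U$. Then $y$ and $u$ are good, and $u'$ is not. So $\Pi$ counts $(u',x,y)$ if $x$ is active, and $(x,y,u)$ otherwise. Each triple arises from at most $k$ paths. Therefore
$$\mathbb E\Pi\ge\frac{\delta^2k}8\sum_x b(x)-\frac{\delta k}4\sum_x r(x).$$
Averaging the two lower bounds proves the claim. $\square$

A vertex $x\in X$ can be inactive only if $a(x)=0$, and then $\mu=O(b(x)/k)$. Also,
$$\lambda\,\mathbb Et(x)=\lambda a(x)+\mu b(x)-O(b(x)/k).$$
Now combine (8), (9), (11), (12) and Claim B, and compare the result with (3). The term $\Omega(\sqrt k\,|D|)$ absorbs all terms $O(|D|)$, and $\kappa-11\eta=\eta$. We get
$$\mathbb E\varphi(T)\ge\mu n+\bigl(\eta-O(1/k)\bigr)\Lambda+\Omega(\sqrt k\,|D|)-\mathbb E\sum_B\ell(B).\tag{13}$$

### 4.5 Recovering the losses

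By (10), the tight blocks whose large side meets $D$ have total loss $O(|D|)$.

For any other tight block, with small side $A$ and large side $B$, put $Q=Q_B=N(B)\setminus A$. Then $Q\subseteq Z$ and $2\le|Q|\le k$. Moreover, $T\cap B=\emptyset$ exactly when $Q\subseteq R$. We dispose of three cases using (5) and (10).

- *$Q$ meets $W$.* If $|Q\cap X|\ge2$, then $\ell(B)=O(1/k)$. Otherwise at least $\delta k$ edges join $B$ to $W$. Either way, the loss is $O(1/k)$ per edge from $B$ to $W$. These blocks have total loss $O(\Lambda/k)$.
- *Some $x\in Q\cap X$ has $a(x)=1$.* Then $b(x)\ge\delta k-1$, so $\ell(B)=O(b(x)/k)$. Each such $x$ occurs for only one block, so the total loss is again $O(\Lambda/k)$.
- *$Q$ is not independent.* Then $\ell(B)=0$.

Call the remaining tight blocks *risky*. For a risky block, $Q$ is an independent subset of $X$, every $x\in Q$ has $a(x)\ge2$, and
$$\ell(B)=O\bigl(k^{2-\min\{|Q|,4\}}\bigr).$$

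Scan the risky blocks in nondecreasing order of $|Q|$. Keep a block if its set $Q$ is disjoint from those of all blocks already kept. Let $\mathcal F$ be the family of kept blocks; it does not depend on the random choices. Assign each risky block $B'$ to a kept block $B$, scanned no later than $B'$, with $Q_B\cap Q_{B'}\ne\emptyset$. The blocks assigned to a fixed $B$ are as follows.

- At most $k^2$ have $|Q_{B'}|\ge4$.
- At most $3k$ have $|Q_{B'}|=3$, since then $|Q_B|\le3$.
- At most $2/\delta$ have $|Q_{B'}|=2$. Indeed, then $|Q_B|=2$, and each vertex of $Q_{B'}$ has at least $\delta k$ neighbours in $B'$, because the other has at most $(1-\delta)k$.

So the risky blocks have total loss $O(|\mathcal F|)$, and (13) gives
$$\mathbb E\varphi(T)\ge\mu n-O(|\mathcal F|).\tag{14}$$

Call a block of $\mathcal F$ *untouched* if $Q\cap S_1=\emptyset$. Fix $U$. Because $Q$ is independent, the events $\{x\notin S_1\}$ for $x\in Q$ are all increasing in the labels on $Q$, decreasing in the other labels, and increasing in the coin failures. By Harris's inequality, the block is untouched with probability at least $(1-M/k)^k=\Omega(1)$.

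We now modify $T$ at each untouched block $(A,B)$ in turn. Initially, all clean neighbours of $Q$ in tight blocks lie in $T$; in particular, $B\subseteq T$. This is still true when we reach $(A,B)$. Indeed, each modification below deletes vertices only from the large side being treated, and the sets $Q$ are disjoint.

- Suppose every $x\in Q$ has a neighbour in $T\setminus B$. Replace $B$ by $A$ in $T$. No edge inside $N(T)$ is lost, and the $k$ edges between $B$ and $Q$ are gained.
- Otherwise some $x\in Q$ has all its neighbours from $T$ inside $B$. Since $a(x)\ge2$, it has at least two neighbours in $B$. It also has a non-neighbour in $B$. Replace $N(x)\cap B$ by $x$ in $T$. Only $x$ leaves $N(T)$, which loses at most $k-2$ edges. At least $2(k-1)$ edges between $A$ and $N(x)\cap B$ are gained.

In both cases $T$ stays independent and $\varphi(T)$ increases by at least $k$. The expected total increase is $\Omega(k|\mathcal F|)$, which covers the error in (14).

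Hence some independent set $T$ has $\varphi(T)\ge\mu n$. By (1), $i(G)\le n\max_t\rho_k(t)$. Together with Proposition 3, this proves Theorem 1. $\blacksquare$

## 5. Proof of Theorem 2

Let $k\ge5$ and put
$$d=\frac{4(k-1)}{3k-1}.$$
Then $1<d<2$ and $dk\le2(k-2)$. We prove a statement about graphs of bounded degree, so that induction is available, as in [6]. The exchange inequality (17) and its use in discharging follow [4, 10].

**Theorem 5.** *If $H$ has maximum degree at most $k$ and no subgraph $K_{k,k}$, then*
$$e(H)\le(k-d/2)\bigl(|H|-i(H)\bigr).$$

For $k$-regular $H$ this reads $i(H)\le\frac{k-d}{2k-d}|H|$. This is the bound of Theorem 2, and the strict inequality there follows from $d>1$.

*Proof.* Let $H$ be a counterexample with fewest vertices. For a nonempty independent set $T$, put
$$\psi(T)=\varphi(T)+\operatorname{def}(N(T)).$$
The graph $H'=H-(T\cup N(T))$ has $e(H)-k|N(T)|+\psi(T)$ edges, and $i(H)\le|T|+i(H')$. Minimality therefore gives
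$$\psi(T)<\tfrac d2\,|N(T)|.\tag{15}$$

**Step 1: bricks.** A *brick* is a pair $(A,B)$ of disjoint, completely joined sets such that $|A|=k-1$, $|B|\in\{k-1,k\}$, and no vertex outside $A$ is adjacent to all of $B$. Each vertex of $B$ has at most one neighbour outside $A$. The set $B$ is independent, since an edge $bb'$ in $B$ would give $\psi(\{b\})\ge k-1$, contrary to (15).

Let $Q=N(B)\setminus A$ and $r=|Q|$. We claim that $Q$ is a clique, that each of its vertices has exactly one neighbour in $B$, and that
$$r+1\le(2-d)k.\tag{16}$$

If either of the first two assertions fails, then some maximal independent subset $S$ of $Q$ has $w:=|N(S)\cap B|\ge2$. Put $s=|S|$, so that $s\le w$.

If $w<|B|$, take $T=S\cup\{b\}$ with $b\in B\setminus N(S)$. Then $N(T)=N(S)\cup A$, so
$$\frac{\psi(T)}{|N(T)|}\ge\frac{w(k-1)}{wk+k-1}\ge\frac d2.$$

If $w=|B|$, then $s\ge2$. Obtain $T$ from $S$ by replacing a vertex with fewest neighbours in $B$ by one of those neighbours. Then
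$$\frac{\psi(T)}{|N(T)|}\ge\frac{(k-1)|B|(s-1)}{ks^2}\ge\frac{(k-1)(|B|-1)}{k|B|}\ge\frac{k-2}k\ge\frac d2.$$
Both cases contradict (15).

For (16), we may assume $r\ge1$. Apply (15) to $\{x,b\}$, where $x\in Q$ and $b\in B\setminus N(x)$. This gives
$$r-2\le\binom{r-1}2<\frac d2(2k-1)-(k-1)=\frac{(k-1)^2}{3k-1}<\frac{k-1}3.$$
Since $r$ is an integer, $r+1\le(k+7)/3\le2(k+1)/3\le(2-d)k$.

**Step 2: a minimum set.** A *twin set* is a set $A$ of $k-1$ vertices that all have the same neighbourhood, of size $k$. For a twin set $A$, the pair $(A,N(A))$ is a brick. No vertex of $N(A)$ lies in a twin set. Otherwise its twins would also lie in $N(A)$ and would share its neighbour outside $A$, contrary to Step 1.

Choose a minimum independent dominating set $I$ containing as many twin sets as possible, and let $J=V(H)\setminus I$. For $v\in J$, put
$$P(v)=N(v)\cap I,\qquad t(v)=|P(v)|,\qquad Y(v)=\{w\in J:P(w)\subseteq P(v)\}.$$
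Replacing $P(v)$ by a maximal independent subset of $Y(v)$ containing $v$ gives another independent dominating set. If $v$ lies in a twin set, the new set contains that twin set and every twin set contained in $I$. Hence
$$|Y(v)|\ge t(v),\quad\text{with strict inequality if $v$ lies in a twin set.}\tag{17}$$

Partition $J$ into classes according to $P(v)$. A class $C$ is *minimal* if its set $P(C)$ is minimal under inclusion. For a minimal class, (17) gives $|C|\ge t(C):=|P(C)|$. Since $H$ has no $K_{k,k}$, it follows that $t(C)\le k-1$.

**Step 3: discharging.** Give each $v\in J$ the charge
$$|N(v)\cap J|+2(k-\deg v),$$
which is at least $k-t(v)$. The total charge is $2\psi(I)$. We show that it is at least $d|J|$, contradicting (15).

Each minimal class $C$ with $t(C)\le k-2$ sends charge to every $v\in J$ with $t(v)\ge k-1$ and $P(v)\supseteq P(C)$. It sends $d$ to each such vertex if $|C|\ge2$, and $d/2$ if $|C|=1$. It shares its remaining charge equally among its own vertices.

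There are at most $k-|C|$ recipients. If $|C|\ge2$, the class starts with at least $|C|(k-t(C))\ge2(k-2)\ge dk$. If $|C|=1$, it starts with at least $k-1\ge d+(k-1)d/2$. Vertices with $t(v)\le k-2$ outside minimal classes keep their charge, which is at least $2$. So every vertex with $t(v)\le k-2$ ends with at least $d$.

We next identify two kinds of *groups*, each of which ends with average charge at least $d$.

*First kind.* Let $C$ be a minimal class with $t(C)=k-1$. Put $A=P(C)$, and let the group $B\supseteq C$ be the set of common neighbours of $A$.

The pair $(A,B)$ is a brick. Indeed, if a vertex outside $A$ were adjacent to all of $B$, then either $H$ would contain $K_{k,k}$, or $B=C$ would be a twin set violating (17).

With $r$ as in Step 1, there are $|B|-r$ vertices of $B$ with degree $k-1$, and each has initial charge $2$. Every vertex of $C$ has initial charge at least $1$, and $|C|\ge k-1$. By (16), the charge of $B$ is at least $2k-r-1\ge dk$ when $|B|=k$. It is at least $2k-2-r\ge d(k-1)$ when $|B|=k-1$. The group sends no charge.

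*Second kind.* Suppose that $t(v)=k$ and that the only minimal class in $Y(v)$ is a singleton $\{w\}$. Write $P(w)=\{u\}$. Every vertex of $Y(v)$ is adjacent to $u$, so (17) gives $Y(v)=N(u)$ and $|Y(v)|=k$. Take this set as a group. No charge leaves it.

Choose $z\in Y(v)\setminus\{w\}$ with $t(z)=j+1$ as small as possible, so $j\ge1$. If $j=k-1$, then $Y(v)\setminus\{w\}$ is a twin set violating (17). Thus $j\le k-2$. By (17), the set $Y(z)\setminus\{w\}$ has at least $j$ vertices. So the group has charge at least
$$k-1+j(k-1-j)\ge2k-3\ge dk.$$

Distinct groups are disjoint. If $z$ lies in a group of the second kind, then $\{w\}$ is the only minimal class in $Y(z)$, so $z$ lies in no other group. If the first-kind groups of distinct classes $C$ and $C'$ met, then $P(C)$ and $P(C')$ would share a vertex. That vertex would have degree at least $2(k-1)>k$.

Finally, let $v\in J$ lie in no group and have $t(v)\ge k-1$. Every minimal class in $Y(v)$ sends charge to $v$. If $t(v)=k-1$, then $v$ ends with at least $1+d/2\ge d$. If $t(v)=k$, then $v$ receives at least $d$, since otherwise it would lie in a group of the second kind.

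The total charge is therefore at least $d|J|$, a contradiction. $\blacksquare$
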